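\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

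\begin{document}

\title[A reversible surgery]{Schwarz reflections and the Tricorn:\\ a proof by reversible surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lyubich, Makarov and Mukherjee proved that the geometrically finite Schwarz reflections of the circle-and-cardioid family correspond bijectively to the geometrically finite anti-polynomials in the basilica limb of the Tricorn, and that each reflection is a conformal mating of its anti-polynomial with the reflection map of the ideal triangle group. We give a short proof that stays in the dynamical plane. One explicit surgery is run in both directions, and the same Koebe estimate integrates it in both. The proof needs no parameter rays, no realization theorem for laminations, and no David maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Schwarz reflections}
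For some plane domains, the local reflection in the boundary continues anti-meromorphically to the whole domain. These are the \emph{quadrature domains}, and the continuation is the \emph{Schwarz reflection}. Round disks are examples. So is the cardioid
\[
\heartsuit:=\kappa(\D),\qquad \kappa(u)=u/2-u^2/4,
\]
whose Schwarz reflection sends $\kappa(u)$ to $\kappa(1/\overline u)$.

Let $a\in\C\setminus(-\infty,-1/12)$. The circle centered at $a$ and circumscribed about $\heartsuit$ touches it at one point $\alpha_a$. Let $F_a$ be the Schwarz reflection on $\overline\heartsuit$, and the reflection in this circle on its closed exterior. The maps $F_a$ form the \emph{circle-and-cardioid family} $\cS$ of \cite{LLMM1}. The closed region between the two curves, without its \emph{singular points} $\alpha_a$ and $1/4$, is the \emph{fundamental tile} $T_a^0$. The points that eventually reach it form the \emph{tiling set} $T_a^\infty$, whose complement is the \emph{non-escaping set} $K_a$.

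\subsection{The Tricorn and the ideal triangle group}
Let $f_c(z)=\overline z^2+c$, with filled Julia set $\cK_c$ and Julia set $\cJ_c$. The \emph{Tricorn} is the set of $c$ with $\cK_c$ connected. Its \emph{basilica limb} $\cL$ consists of those $c$ whose external rays at angles $1/3$ and $2/3$ land together.

Let $\Pi\subset\D$ be the ideal triangle with vertices at the cube roots of unity. Define $\rho:\overline\D\setminus\Int\Pi\to\overline\D$ on the region beyond each side as the reflection in that side. There is a unique orientation-preserving homeomorphism $\cE$ of $\T=\partial\D$ that fixes $1$ and conjugates $\rho$ to $f_0$. Using $\cE$, one can glue $\rho$ to the outside of a locally connected filled Julia set. If the result is $F_a$, then $F_a$ is a \emph{conformal mating} of $f_c$ and $\rho$ (see Definition~\ref{def_mating}).

\subsection{Main results}
A map $f_c$ or $F_a$ is \emph{geometrically finite} if it has an attracting or parabolic cycle, or if its critical point $0$ is non-escaping and strictly pre-periodic. The singular points of $F_a$ are not regarded as cycles. However, we count $F_{-1/12}$ as parabolic, since it is the partner of $f_{-3/4}$.

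We give a new proof of the following two statements, which contain Theorems~1.1 and~1.2 of Lee, Lyubich, Makarov and Mukherjee \cite{LLMM2}.

\begin{theorem}[Matings]\label{thm_mating}
Every geometrically finite $F_a\in\cS$ is a conformal mating of $\rho$ with a unique geometrically finite quadratic anti-polynomial $f_{\chi(a)}$, and $\chi(a)\in\cL$.
\end{theorem}

\begin{theorem}[Bijection]\label{thm_bijection}
The map $\chi$ is a bijection from the geometrically finite parameters of $\cS$ onto those of $\cL$. The homeomorphism $\cE$ carries the lamination of $F_a$ to that of $f_{\chi(a)}$, and the two maps are conformally conjugate on the interiors of $K_a$ and $\cK_{\chi(a)}$.
\end{theorem}

The idea is as follows. The maps $\rho$ and $f_0$ are quasiconformally conjugate near $\T$ except in a family of horodisks, which correspond to sectors for $f_0$. Replacing either map by the other therefore produces a Beltrami coefficient that is unbounded only in the sectors. All but finitely many sectors are copies of finitely many, with bounded distortion. This reduces the integration of the coefficient to local estimates at two fixed points, whichever way the replacement goes. A rigidity lemma shows that the two surgeries are mutually inverse.

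\subsection{Earlier work}
The proof in \cite{LLMM2} takes place in the parameter plane. It uniformizes the escape locus, analyzes hyperbolic components and parabolic arcs, lands parameter rays, and proves rigidity with the help of Warschawski's asymptotics for conformal maps. That paper also uses this analysis to compare the two connectedness loci (its Theorems~1.3 and~1.4). We do not reprove those two results, and we use no result of \cite{LLMM2}.

The closest later work is by Luo, Lyubich and Mukherjee \cite[Theorem~1.3]{LLM}, who proved the bijection in all degrees. They work with the local connectivity and the laminations of the limit sets, and with the David extension and surgery theory of Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN}. David surgery turns repelling points into parabolic ones, but the inverse of a David map need not be a David map. Here we also run the surgery backwards, directly from $F_a$ to $f_c$. This step appears to be new, and it removes all combinatorics from the proof. For rational maps, a passage from parabolic to repelling points by different methods is due to Cui and Tan \cite{CT}.

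Several ingredients are borrowed. Surgery in sectors, with Koebe control of their preimages, is Ha\"issinsky's idea \cite{Ha1} (see also \cite{BF}). Proposition~\ref{prop_integration} is a variant of Lehto's existence theorem \cite{Le,RSY}, and its energy bound for the inverse maps is that of Iwaniec and \v Sver\'ak \cite{IS}. The way we recognize the circle and the cardioid follows \cite[Appendix~A]{LLMM2}. The rigidity argument is of the kind introduced by Przytycki and Rohde \cite{PR} (see also \cite{Ha2,GS}).

\subsection{Organization of the paper}
Section~\ref{sec_back} lists the facts that we quote. Section~\ref{sec_model} constructs the model for the surgery, and Section~\ref{sec_koebe} contains the Koebe estimate. Section~\ref{sec_singular} describes $F_a$ near its singular points. The two surgeries are carried out in Sections~\ref{sec_forward} and~\ref{sec_backward}. Section~\ref{sec_rigid} proves rigidity and the main theorems. The Beltrami equation is solved in Appendix~\ref{app}.

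\section{Background}\label{sec_back}

\noindent\textbf{Notation.} $B(p,r)$ is an open disk, and $|X|$ is the area of $X$. We write $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\subsection{Anti-polynomials}
For $c$ in the Tricorn, let $\varphi_c:\D\to\Ch\setminus\cK_c$ be the conformal map with $\varphi_c(\xi)\sim1/\xi$ at $0$. It conjugates $f_0$ to $f_c$. In all dynamical planes we read angles on $\T=\partial\D\cong\R/\Z$, so that the gluing respects orientation.

Let $f_c$ be geometrically finite. The classical theory \cite{DH,Mi,TY}, applied to the polynomial $f_c^{\circ2}$, gives the following. The Julia set is locally connected, so $\varphi_c$ extends continuously to $\overline\D$. Every cycle in $\cJ_c$ is repelling or parabolic. If there is an attracting or parabolic cycle, then $0\in\Int\cK_c$ and the orbit of $0$ converges to that cycle. We also recall that being attracting, or being parabolic, is invariant under local topological conjugacy.

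\subsection{The circle-and-cardioid family}
We use three basic facts from \cite[Proposition~5.9, Theorems~1.2 and~1.3]{LLMM1}.
\begin{enumerate}
\item The circumscribed circle centered at $a$ touches $\heartsuit$ at exactly one point if and only if $a\notin(-\infty,-1/12)$. The only critical point of $F_a$ is $0$, and $F_a(0)=\infty$.
\item Let $\psi_a:T_a^0\to\Pi$ be the conformal map that takes $1/4$ to the vertex $1$, and the two ends at $\alpha_a$ to the other two vertices. If $0\in K_a$, then $\psi_a$ extends to a conformal isomorphism $T_a^\infty\to\D$ conjugating $F_a$ to $\rho$.
\item If $a\ne-1/12$ and $F_a$ has an attracting or parabolic cycle, then the orbit of $0$ converges to it.
\end{enumerate}

\begin{definition}\label{def_mating}
Let $f_c$ be geometrically finite and $0\in K_a$. We say that $F_a$ is a \emph{conformal mating} of $f_c$ and $\rho$ if there is a homeomorphism $\mathfrak h:\cK_c\to K_a$, conformal on the interior and conjugating $f_c$ to $F_a$, such that $\psi_a^{-1}$ extends continuously to $\overline\D$ with
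\begin{equation}\label{eq_mating}
\psi_a^{-1}=\mathfrak h\circ\varphi_c\circ\cE\quad\text{on }\T.
\end{equation}
\end{definition}

Equivalently, $\mathfrak h$ and $\psi_a^{-1}$ fit together to conjugate the topological mating to $F_a$, as required in \cite{LLMM2}. Composing $\psi_a$ with a rotation of order three would only replace $f_c$ by an affinely conjugate map. With our normalization, \eqref{eq_mating} forces $c\in\cL$. The \emph{lamination} of $f_c$ or $F_a$ is the relation that identifies two pre-periodic angles when their rays land together.

\subsection{Beltrami coefficients}
Let $\mu$ be measurable on $\Ch$ with $|\mu|<1$, and let $Q_\mu:=(1+|\mu|)/(1-|\mu|)$ be its dilatation. The Dirichlet energy of a real function $u\in W^{1,2}(\Ch)$ in the conformal structure $\mu$ is
\[
E_\mu(u):=4\int\frac{|u_{\overline z}-\mu u_z|^2}{1-|\mu|^2}\ \le\ \int Q_\mu|\nabla u|^2 .
\]
It is invariant under quasiconformal and anti-quasiconformal maps that preserve $\mu$. A \emph{bump} at $p$ is a continuous function in $W^{1,2}$ that equals $1$ near $p$. We say that $p$ has \emph{zero $\mu$-capacity} if there are bumps at $p$ whose support and energy are both arbitrarily small.

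\begin{lemma}\label{lem_capacity}
A point $p$ has zero $\mu$-capacity in each of the following cases.
\begin{enumerate}
\item There are bumps at $p$ of bounded energy whose supports shrink to $p$.
\item $\int_{B(p,r)}Q_\mu\lesssim r^2\log(1/r)$ as $r\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_j$ be bumps with supports shrinking to $p$ and $\supp u_{j+1}\subset\{u_j=1\}$. Their gradients live on disjoint sets. So a finite convex combination with weights proportional to $1/E_\mu(u_j)$ has energy $(\sum1/E_\mu(u_j))^{-1}$, and it suffices that this series diverge. In case (1), pass to a subsequence. In case (2), the standard bump that falls from $1$ to $0$ between the radii $2^{-j-1}$ and $2^{-j}$ has energy $O(j)$.
\end{proof}

The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}[Integration]\label{prop_integration}
Suppose that $Q_\mu$ is integrable for spherical area, and that every point has zero $\mu$-capacity. Then there is an orientation-preserving homeomorphism $h$ of $\Ch$ with the following properties.
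\begin{enumerate}
\item On each open set where $Q_\mu$ is bounded, $h$ is quasiconformal with Beltrami coefficient $\mu$.
\item If $g$ is anti-holomorphic and preserves $\mu$ on an open set $V$, then $h\circ g\circ h^{-1}$ is anti-holomorphic on $h(V)$.
\end{enumerate}
\end{proposition}

For rigidity we quote the following form of the metric definition of quasiconformality.

\begin{theorem}[Heinonen--Koskela \cite{HK}, Kallunki--Koskela \cite{KK}]\label{thm_KK}
An orientation-preserving homeomorphism $\Phi$ of $\C$ is quasiconformal if there is $M$ such that, for all $z$ outside a countable set,
\[
\liminf_{r\to0}\frac{\max_{|z'-z|=r}|\Phi(z')-\Phi(z)|}{\min_{|z'-z|=r}|\Phi(z')-\Phi(z)|}\le M .
\]
\end{theorem}

\section{Horodisks and sectors}\label{sec_model}

Write $\xi=e^{2\pi i(s+it)}\in\D$, with $t=\infty$ at the origin. Then $f_0$ acts by $(s,t)\mapsto(-2s,2t)$. An angle $x$ has \emph{generation} $n$ if $n\ge0$ is minimal with $3\cdot2^nx\in\Z$. Its \emph{sector} is
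\[
S_x:=\{0<t\le2^{-n},\ |s-x|\le t/10\}.
\]
The sectors are pairwise disjoint, and $f_0$ maps $S_x$ homeomorphically onto $S_{-2x}$ if $n\geq1$. The sectors at the fixed angles $0,1/3,2/3$ are the \emph{main sectors}. The set
\[
Y_0:=\{t\ge1/2\}\cup S_0\cup S_{1/3}\cup S_{2/3}
\]
is forward invariant under $f_0$, and it misses all sectors of generation at least $2$.

Fix $b\ge2$. For a fixed angle $x$, let $w$ be the M\"obius coordinate that maps $\D$ onto $\{\im w>-b\}$, the vertex $x$ of $\Pi$ to $\infty$, and the two adjacent sides to $\re w=\pm1/2$. Then $\rho(w)=\pm1-\overline w$ for $\pm\re w\ge1/2$. Put
\[
C_x:=\{\im w\ge0,\ |w|\ge1/2\}.
\]
These three truncated horodisks are disjoint.

\begin{lemma}[The model]\label{lem_model}
The map $\cE$ extends to a homeomorphism $H$ of $\overline\D$, locally quasiconformal in $\D$, with the following properties.
\begin{enumerate}
\item $H(\Pi)\subset Y_0$, and $H\circ\rho=f_0\circ H$ outside $H^{-1}(Y_0)$.
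\item $H$ maps $C_x$ onto the main sector $S_x$, with $t=2^{1/2-|w|}$ and with dilatation $O(|w|)$.
\item The dilatation of $H^{-1}$ is bounded outside the sectors.
\end{enumerate}
\end{lemma}
\begin{proof}
On $C_x$, write $w=re^{i\theta}$ and define $H$ by
\[
t=2^{1/2-r},\qquad s=x\pm\frac t{10}\Big(\frac{2\theta}\pi-1\Big),
\]
with the sign that preserves orientation. The coordinates $(\log t,(s-x)/t)$ are quasiconformal on $S_x$, and they are affine functions of $(r,\theta)$. The coordinates $(\log r,\theta)$ are conformal on $C_x$. This gives (2). On the horizontal boundary $\{w\in\R:|w|\ge3/2\}$, the map $\rho$ lowers $r$ by one and exchanges $\theta=0$ with $\theta=\pi$. Hence $H\circ\rho=f_0\circ H$ there.

Let $Z_0:=\Pi\cup C_0\cup C_{1/3}\cup C_{2/3}$ and $Z_0':=\{t\ge1\}\cup S_0\cup S_{1/3}\cup S_{2/3}$. Put $Z_{n+1}:=\Pi\cup\rho^{-1}(Z_n)$ and $Z'_{n+1}:=f_0^{-1}(Z_n')$. Both sequences increase to $\D$. Removing the $C_x$ from $\Pi$ leaves a hexagon. Extend $H$ to a piecewise smooth quasiconformal map from this hexagon onto the disk $\{t\ge1\}$. Now $H:Z_0\to Z_0'$.

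Beyond each side of $\Pi$, the set $Z_1\setminus Z_0$ consists of the mirror image of the opposite $C_x$ and a hexagon. Correspondingly, each component of $Z_1'\setminus Z_0'$ consists of a sector of generation one and a trapezoid in $\{1/2\le t\le1\}$. On the mirror image of $C_x$, and on the two sides of the hexagon that lie in $\partial Z_1$, define $H$ by $f_0\circ H=H\circ\rho$. Then $H$ is given on the whole boundary of the hexagon, and we extend it quasiconformally onto the trapezoid. All these extensions exist because the pieces and the boundary maps are piecewise smooth and no angle is zero.

We now have $H:Z_1\to Z_1'$, with $H\circ\rho=f_0\circ H$ on $\D\cap\partial Z_1$. The map $\rho$ sends each of the six components of $\D\setminus Z_1$ homeomorphically onto a component of $\D\setminus Z_0$, and $f_0$ acts in the same pattern on $\D\setminus Z_1'$. So the same equation extends $H$ inductively to homeomorphisms $Z_n\to Z_n'$. This lifting preserves dilatation, and (1) and (3) follow.

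The components of $\D\setminus Z_n$ and of $\D\setminus Z_n'$ have diameters tending to zero. Hence $H$ extends to a homeomorphism of $\overline\D$. Its boundary map fixes $1$ and conjugates $\rho$ to $f_0$, so it is $\cE$.
\end{proof}

\section{The Koebe estimate}\label{sec_koebe}

Both surgeries will start from the following situation.

\begin{definition}
Let $g$ be an orientation-reversing branched double covering of $\Ch$. Let $\varphi$ be a homeomorphism from $\D$ onto a completely invariant domain $A$, with $g\circ\varphi=\varphi\circ f_0$. The pair $(g,\varphi)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item On each main sector, $\varphi$ has a limit at the vertex. These limits, the \emph{main tips}, are not critical points of $g$.
\item The map $g$ is anti-holomorphic outside $Y:=\overline{\varphi(Y_0)}$.
\item The orbit of the critical point outside $A$ is finite or converges to a cycle.
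\end{enumerate}
\end{definition}

The main tips are fixed, and they are the only points of $Y$ outside $A$. The sets $\Sigma_x:=\overline{\varphi(S_x)}$ will also be called sectors. Let $P$ be the union of $Y$ with the closure of the critical orbit in (3). It is closed and forward invariant.

\begin{lemma}[Tips]\label{lem_tips}
Each sector is a closed topological disk with exactly one point outside $A$, its \emph{tip}. The tip of a sector of generation $n$ reaches a main tip after exactly $n$ steps. Near the tip, $g^{\circ n}$ is holomorphic or anti-holomorphic, of local degree at most two.
\end{lemma}
\begin{proof}
The limit set of $\varphi|_{S_x}$ at the vertex is connected, and $g^{\circ n}$ maps it to a point. So it is a point. If it reached a main tip $p$ in fewer than $n$ steps, then some sector of generation one would have its tip at $p$. The image of that sector is a main sector, which near $p$ is also its own image. This is impossible, since $g$ is injective near $p$. Therefore the first $n$ points of the orbit are distinct and lie outside $Y$, and at most one of them is critical.
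\end{proof}

\begin{proposition}[Reduction to the main tips]\label{prop_koebe}
Let $(g,\varphi)$ be admissible, with $\varphi(0)=\infty$. Let $\mu$ vanish outside $A$ and be preserved by $g$ outside $Y$. Suppose that $Q_\mu$ is locally bounded in $A$, bounded outside the sectors, and integrable over each sector. Then the following hold.
\begin{enumerate}
\item $Q_\mu$ is integrable on $\Ch$.
\item If $p$ is a main tip, then $\int_{B(p,r)\setminus Y}Q_\mu\lesssim r^2$ as $r\to0$.
\item If the main tips have zero $\mu$-capacity, then every point does.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $P$ contains only finitely many tips. Indeed, a critical orbit through a tip is finite, and only the main tips are periodic. So there is $N\ge2$ such that the sectors of generation $N$ miss $P$. For each of these finitely many sectors $\Sigma$, choose Jordan domains with $\Sigma\subset D\Subset D'\subset\Ch\setminus P$. Choose also a smooth function $u$, compactly supported in $D'$ and equal to $1$ on $D$.

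All inverse branches of the iterates of $g$ are defined on $D'$, and their images miss $P$. Hence they are conformal or anti-conformal, take values in $\C$, and preserve $\mu$. They carry the triples $(\Sigma,D,u)$ to triples $(\Sigma_i,D_i,u_i)$, where $\Sigma_i$ runs once through the sectors of generation at least $N$. The Koebe distortion theorem gives, uniformly in $i$,
\begin{equation}\label{eq_koebe}
\int_{\Sigma_i}Q_\mu\lesssim|\Sigma_i|,\qquad
(\diam\supp u_i)^2\lesssim|\Sigma_i|,\qquad
\diam\Sigma_i\lesssim\dist(\Sigma_i,\partial D_i).
\end{equation}
The $\Sigma_i$ lie in a bounded set, and are disjoint except for their tips. So $\sum|\Sigma_i|<\infty$, which proves (1).

Let $p\in\C$. If $p\notin D_i$ and $\Sigma_i$ meets $B(p,r)$, then $\Sigma_i$ lies within distance $O(r)$ of $p$, by \eqref{eq_koebe}. Summing areas, we get
\begin{equation}\label{eq_carleson}
\sum_{i\,:\,p\notin D_i}\ \int_{\Sigma_i\cap B(p,r)}Q_\mu\lesssim r^2 .
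\end{equation}
A main tip belongs to $P$, so it lies in no $D_i$. It is also at positive distance from the sectors of generations $1,\dots,N-1$. This proves (2).

For (3), points of $A$ have zero capacity because $Q_\mu$ is locally bounded there. At a tip, pull back bumps from the main tip by the map in Lemma~\ref{lem_tips}; this at most doubles their energy. Any other point $p$ lies in no sector. If it lies in infinitely many $D_i$, the corresponding $u_i$ are bumps at $p$. Their supports shrink by \eqref{eq_koebe}, and their energies take only finitely many values, which are finite by (1). If $p$ lies in finitely many $D_i$, then \eqref{eq_carleson} gives $\int_{B(p,r)}Q_\mu\lesssim r^2$ for small $r$. In both cases Lemma~\ref{lem_capacity} applies.
\end{proof}

\section{The singular points}\label{sec_singular}

In this section, $p$ is either the cusp $1/4$, or the point $\alpha_a$ with $a\ne-1/12$. We use a coordinate $\zeta$ that tends to $\infty$ at $p$.

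At the cusp, put $z=(1-\zeta^{-2})/4$; that is, $z=\kappa(u)$ with $\zeta=1/(1-u)$. The preimage of $\heartsuit$ is $\{|\re\zeta|>1/2\}$, and $F_a$ lifts to $\zeta\mapsto\pm1-\overline\zeta$ on $\{\pm\re\zeta\geq 1/2\}$.

Now let $p=\alpha_a$. It differs from the cusp, which is interior to the convex hull of $\heartsuit$. The curvature of $\partial\heartsuit$ at $\kappa(e^{i\theta})$ is $3/(2\sin(\theta/2))$. It is stationary only at $\theta=\pi$, where the center of curvature is $-1/12$, so every other osculating circle crosses the curve. Hence the circumscribed circle differs from the osculating circle at $p$. Let $\zeta$ be a M\"obius coordinate that sends these two circles to the lines $\re\zeta=\mp1/2$. The reflections in $\partial\heartsuit$ and in its osculating circle differ by $O(|z-p|^3)$.

In both cases we obtain two anti-holomorphic involutions near $\infty$,
\[
\tau_\pm(\zeta)=\pm1-\overline\zeta+O(1/\zeta).
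\]
The fundamental tile is the \emph{strip} between their mirrors. The map $F_a$ equals $\tau_+$ to the right of the strip, and $\tau_-$ to the left of it.

A \emph{chain} is a sequence $\zeta_0,\zeta_1,\dots$ obtained by applying $\tau_+$ and $\tau_-$ alternately. We begin with $\tau_+$ if $\zeta_0$ is to the left of the strip, with $\tau_-$ if it is to the right, and with either if it is in the strip. Thus chains are the backward orbits of $F_a$ near $p$. The first step decreases $|\re\zeta|+|\im\zeta|$ by at most $o(1)$, and every later step increases it by $1+o(1)$. So if $|\zeta_0|$ is large, the chain continues forever and
\begin{equation}\label{eq_chain}
|\zeta_m|\ge(|\zeta_0|+m)/2 .
\end{equation}
Reading chains backwards, we see that \emph{no orbit of $F_a$ converges to $p$ without landing on it}.

\begin{lemma}[Horodisks in the dynamical plane]\label{lem_horo}
Let $a\ne-1/12$ and $0\in K_a$, and let $b$ be large. Then the following hold at each singular point $p$.
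\begin{enumerate}
\item If the vertex $x$ corresponds to $p$, then $|\psi_a^{-1}(w)-p|\lesssim1/|w|$ on $C_x$.
\item The sets $\psi_a^{-1}(C_x)$ ending at $p$ cover the circle $|z-p|=r$, except for a part whose angular measure tends to $0$ with $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $b$, the map $\psi_a^{-1}$ sends the half-strip $\{|\re w|\le1/2,\ \im w\ge0\}$ so far into an end of the strip that \eqref{eq_chain} applies. Continue it by repeated Schwarz reflection in the vertical sides. If $w\in C_x$ arises from a point $w_0$ of the half-strip by $m$ reflections, then $\psi_a^{-1}(w)$ is the point $\zeta_m$ of a chain starting at $\zeta_0=\psi_a^{-1}(w_0)$. Moreover, $|w|\le|w_0|+m+1$.

The disk of radius $1/2$ about a far point of the strip lies in the union of the strip and its two mirror images. There $|\re w|\le3/2$. By the Schwarz lemma, $dw/d\zeta$ is bounded on the end of the strip, and so $|w_0|\lesssim|\zeta_0|$. Now \eqref{eq_chain} gives $|w|\lesssim|\zeta_m|$. Since $|z-p|\lesssim1/|\zeta|$, this proves (1).

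(2) Fix $\varepsilon>0$, and let $\zeta$ be large with $|\im\zeta|\ge\varepsilon|\zeta|$. The $F_a$-orbit of $\zeta$ reaches the strip in at most $2|\zeta|$ steps, each of which changes the imaginary part by $O(1/(\varepsilon|\zeta|))$. So $\zeta$ lies on a chain that starts far out in the strip. By the first paragraph, it lies in some $\psi_a^{-1}(C_x)$.
\end{proof}

\section{From anti-polynomials to Schwarz reflections}\label{sec_forward}

\begin{proposition}\label{prop_forward}
For every geometrically finite $c\in\cL$, there is a geometrically finite $F_a\in\cS$ that is a conformal mating of $f_c$ and $\rho$. If $c=-3/4$, then $a=-1/12$.
\end{proposition}
\begin{proof}
The pair $(f_c,\varphi_c)$ is admissible. Its main tips are the landing point $\alpha$ of the rays $1/3$ and $2/3$, and the landing point $\beta$ of the ray $0$. They are distinct, because $f_c$ reverses the cyclic order of the rays at a fixed point and so cannot fix three of them. Put $\Psi:=\varphi_c\circ H$. Let $\mu$ be the Beltrami coefficient of $\Psi^{-1}$ on $A=\Ch\setminus\cK_c$, and $0$ on $\cK_c$. By Lemma~\ref{lem_model}, $f_c$ preserves $\mu$ outside $Y$.

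\smallskip\noindent\textbf{Step 1: integration.}
Let $\Sigma$ be a main sector with tip $p$, and let $\Sigma^m$ be its part where $2^{-m-1}\le t\le2^{-m}$. Then $Q_\mu\lesssim m+1$ on $\Sigma^m$, and $f_c^{\circ2}$ maps $\Sigma^{m+2}$ onto $\Sigma^m$. If $p$ is repelling, a linearizing coordinate gives $|z-p|\asymp\lambda^{-m}$ on $\Sigma^m$, for some $\lambda>1$. If $p$ is parabolic with $k$ petals, a repelling Fatou coordinate gives $|z-p|\asymp m^{-1/k}$ on $\Sigma^m$ and $|\Sigma^m|\lesssim m^{-2-2/k}$. Summing over $m$, we find in both cases that
\begin{equation}\label{eq_main_sector}
\int_{\Sigma\cap B(p,r)}Q_\mu\lesssim r^2\log(1/r).
\end{equation}
By Lemma~\ref{lem_tips}, $Q_\mu$ is also integrable over each preimage of $\Sigma$. Indeed, in the repelling case the pieces still shrink exponentially after taking a square root, and in the parabolic case no tip is critical.

So Proposition~\ref{prop_koebe} applies. Its part (2), together with \eqref{eq_main_sector} and Lemma~\ref{lem_capacity}, shows that the main tips have zero capacity. Hence all points do. Let $h$ be given by Proposition~\ref{prop_integration}. Then $h$ is conformal on $\Int\cK_c$, and $h\circ\Psi$ is conformal on $\D$.

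\smallskip\noindent\textbf{Step 2: the circle and the cardioid.}
The set $h\Psi(\overline\Pi)$ is a closed triangle with two vertices identified. Its complement consists of two Jordan domains whose closures meet only at $h(\alpha)$. One of them, $\Omega_1$, is bounded by two sides of the triangle, and the other, $\Omega_2$, by the third. On $\overline{\Omega_1}\cup\overline{\Omega_2}$ define
\[
G:=\begin{cases}h\circ f_c\circ h^{-1}&\text{on }h(\cK_c),\\
(h\Psi)\circ\rho\circ(h\Psi)^{-1}&\text{elsewhere.}\end{cases}
\]
This map is continuous, since $\Psi$ semi-conjugates $\rho|_\T$ to $f_c$. It fixes each $\partial\Omega_j$ pointwise. It is anti-holomorphic on each $\Omega_j$: this is clear in $h(A)$, and outside $h(Y)$ we have $G=h\circ f_c\circ h^{-1}$. Its only critical point is $h(0)$, which is simple.

Extend a Riemann map $\kappa_j:\overline\D\to\overline{\Omega_j}$ to the sphere by $\kappa_j(1/\overline u):=G(\kappa_j(u))$. The extension is continuous, and meromorphic off $\T$, so it is rational. A point of $h\Psi(\Int\Pi)$ has one $G$-preimage beyond each side of the triangle. Hence $\deg\kappa_1=2$ and $\deg\kappa_2=1$. In particular, $\Omega_2$ is a round disk, and $G$ acts on it by circle reflection.

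It follows that $h(0)\in\Omega_1$, and that $\kappa_1$ has exactly one critical point outside $\overline\D$. It has none in $\D$, so the second lies on $\T$. Pre-composing $\kappa_1$ with an automorphism of $\D$, we move these points to $\infty$ and $1$. Post-composing $h$ with a M\"obius map, we arrange that $\kappa_1$ sends $0,1,\infty$ to $0,1/4,\infty$. Then $\kappa_1=\kappa$ and $\Omega_1=\heartsuit$.

The critical value $\infty$ of $G$ lies in $h(\cK_c)\subset\overline{\Omega_1}\cup\Omega_2$, hence in $\Omega_2$. So $\partial\Omega_2$ is a circle circumscribed about $\heartsuit$ that touches it only at $h(\alpha)$. Therefore $G=F_a\in\cS$, where $a$ is the center of this circle, and $\alpha_a=h(\alpha)$. The sides of the triangle are regular analytic arcs, so the cusp must be $h(\beta)$. Consequently $K_a=h(\cK_c)$ and $\psi_a^{-1}=h\circ\Psi$. Thus $\mathfrak h:=h|_{\cK_c}$ satisfies Definition~\ref{def_mating}.

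\smallskip\noindent\textbf{Step 3: geometric finiteness.}
The map $h$ is a conjugacy in a neighborhood of $\cK_c\setminus\{\alpha,\beta\}$. So $F_a$ is geometrically finite of the same type as $f_c$, unless $\alpha$ or $\beta$ is parabolic. In that case, some orbit of $F_a$ converges to a singular point without landing on it. By Section~\ref{sec_singular}, this forces $a=-1/12$. It happens for $c=-3/4$, where $\alpha=-1/2$ is parabolic.
\end{proof}

\section{From Schwarz reflections to anti-polynomials}\label{sec_backward}

\begin{proposition}\label{prop_backward}
Every geometrically finite $F_a\in\cS$ with $a\ne-1/12$ is a conformal mating of $\rho$ with a geometrically finite $f_c$, $c\in\cL$.
\end{proposition}
\begin{proof}
Choose $b$ as in Lemma~\ref{lem_horo}, and put $A:=T_a^\infty$ and $\varphi:=\psi_a^{-1}\circ H^{-1}$.

\smallskip\noindent\textbf{Step 1: an admissible pair.}
Define $g:=F_a$ on $K_a$, and $g:=\varphi\circ f_0\circ\varphi^{-1}$ on $A$. By Lemma~\ref{lem_horo}(1), the set $Y=\overline{\varphi(Y_0)}$ meets $K_a$ only in the two singular points, and $g|_Y$ is continuous. Outside $Y$ we have $g=F_a$. Hence $g$ is continuous on $\Ch$.

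The map $g$ is finite-to-one, and it is an orientation-reversing local homeomorphism away from $\varphi(0)$, $0$ and the singular points. So it is a branched covering. Its degree is two, since $A$ is completely invariant. By the Riemann--Hurwitz formula, $\varphi(0)$ and $0$ are its only critical points. Thus $(g,\varphi)$ is admissible, and its main tips are the singular points.

\smallskip\noindent\textbf{Step 2: a preliminary stretch.}
On each main sector with tip $p$, let $\nu$ be the Beltrami coefficient of the radial stretch $R_p(z)=(z-p)|z-p|$. Spread $\nu$ to the other sectors by pulling back under $g$, and put $\nu=0$ elsewhere. Then $Q_\nu\le2$, and $g$ preserves $\nu$ outside $Y$. Let $\Theta$ be a quasiconformal map with coefficient $\nu$ that sends $\varphi(0)$ to $\infty$.

The map $\Theta\circ R_p^{-1}$ is quasiconformal, and it is conformal on the $R_p$-images of the main sectors at $p$. By Lemma~\ref{lem_horo}(2), the mean of its dilatation over $|z|=r$ is at most $4/3$ for $r\le r_0$, say. By the length-area inequality, the image of $\{r<|z|<r_0\}$ has modulus at least $\frac34\cdot\frac1{2\pi}\log(r_0/r)$. So $\Theta\circ R_p^{-1}$ is H\"older at $0$ with exponent $3/4$; that is,
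\begin{equation}\label{eq_stretch}
|\Theta(z)-\Theta(p)|\lesssim|z-p|^{3/2}.
\end{equation}

From now on, replace $(g,\varphi)$ by the admissible pair $(\Theta\circ g\circ\Theta^{-1},\Theta\circ\varphi)$. Let $\mu$ be the Beltrami coefficient of $\varphi^{-1}$ on $A$, and $0$ elsewhere. Then $g$ preserves $\mu$ on the whole sphere.

On a main sector we have $Q_\mu\lesssim|w|$. The distance to the tip is $O(|w|^{-3/2})$, by Lemma~\ref{lem_horo}(1) and \eqref{eq_stretch}. On any other sector, let $w$ be the coordinate of the image point in the main sector. Then $Q_\mu\lesssim|w|$ again, and by Lemma~\ref{lem_tips} the distance to the tip is $O(|w|^{-3/4})$. In each sector, the set $\{Q_\mu>y\}$ therefore has area $O(y^{-3/2})$. So $Q_\mu$ is integrable over each sector, and Proposition~\ref{prop_koebe} applies.

\smallskip\noindent\textbf{Step 3: the main tips.}
Let $\gamma$ be the local inverse of $g$ at a main tip $p$. It maps the main sectors at $p$ into themselves, halving $t$. If $z$ is near $p$ and outside these sectors, then so is $\gamma(z)$, and there $g$ is the conjugate of $F_a$ by $\Theta$. So the $\gamma$-orbit of $z$ corresponds to a chain. By \eqref{eq_chain}, the iterates $\gamma^{\circ m}$ converge to $p$ uniformly on a neighborhood $V$ of $p$.

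Take a smooth bump $u$ at $p$ supported in $V$. Its energy is finite, as $Q_\mu$ is integrable. Away from $p$, the map $g$ is locally anti-quasiconformal and preserves $\mu$. Hence the functions $u\circ g^{\circ m}$ on $\gamma^{\circ m}(V)$, extended by zero, are bumps of the same energy. Their supports shrink, so $p$ has zero capacity.

\smallskip\noindent\textbf{Step 4: the anti-polynomial.}
By Proposition~\ref{prop_koebe}, we may apply Proposition~\ref{prop_integration} and get a homeomorphism $h$. The map $h\circ\varphi$ is conformal. So $f:=h\circ g\circ h^{-1}$ is anti-holomorphic on $h(A)$, as well as outside $h(Y)$. The two remaining points are removable, since $f$ is continuous.

Thus $f$ is a quadratic anti-rational map, conformally conjugate to $f_0|_\D$ on the completely invariant domain $h(A)$. Post-compose $h$ with a M\"obius map so that $h\varphi(\xi)\sim1/\xi$ at $0$ and the other critical point is $0$. Then $f=f_c$ for some $c$, and $h\circ\varphi=\varphi_c$. The rays $1/3$ and $2/3$ land together at $h\Theta(\alpha_a)$, so $c\in\cL$.

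The homeomorphism $h\circ\Theta$ maps $K_a$ onto $\cK_c$ and is conformal on $\Int K_a$. It conjugates $F_a$ to $f_c$ on $K_a$, and also near every non-singular point of $K_a$. Hence $f_c$ is geometrically finite. Finally, $\psi_a^{-1}=(h\circ\Theta)^{-1}\circ\varphi_c\circ H$, which gives \eqref{eq_mating}.
\end{proof}

\begin{remark}
The stretch is needed only when the critical orbit lands on $\alpha_a$. Without it, the distance to a critical tip would be of order $|w|^{-1/2}$, and the integral of $Q_\mu$ would diverge logarithmically.
\end{remark}

\section{Rigidity, and proofs of the main theorems}\label{sec_rigid}

Let $c\in\cL$ be geometrically finite, and let $Y\subset P$ be the sets associated with the admissible pair $(f_c,\varphi_c)$.

\begin{lemma}[Rigidity]\label{lem_rigid}
Let $h_1,h_2$ be orientation-preserving homeomorphisms of $\Ch$ such that $G_i:=h_i\circ f_c\circ h_i^{-1}$ is anti-holomorphic outside $h_i(Y)$. If $\Phi:=h_2\circ h_1^{-1}$ is conformal outside $J:=h_1(\cJ_c)$, then $\Phi$ is a M\"obius map.
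\end{lemma}
\begin{proof}
We may assume that $h_i(\infty)=\infty$. The set $P\cap\cJ_c$ is finite and forward invariant, and its cycles are repelling or parabolic. An orbit in $\cJ_c$ that stays close enough to such a cycle lies on it. So there is a compact set $X\subset J\setminus h_1(P)$ that is visited infinitely often by the $G_1$-orbit of every $z\in J$, apart from the countably many $z$ whose orbits meet $h_1(P)$. Choose $\delta>0$ such that the disks $B(y,2\delta)$, $y\in X$, miss $h_1(P)$.

Let $z\in J$ and $y=G_1^{\circ n}(z)\in X$. Let $\gamma_1$ be the inverse branch of $G_1^{\circ n}$ on $B(y,2\delta)$ that takes $y$ to $z$, and put $\gamma_2:=\Phi\circ\gamma_1\circ\Phi^{-1}$. Both maps are conformal or anti-conformal, because the successive preimages of the disk avoid $h_1(P)$. Put $r:=\delta|\gamma_1'(y)|/4$. By Koebe's theorems,
\[
\gamma_1(B(y,\delta/8))\subset B(z,r)\subset\gamma_1(B(y,\delta)).
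\]
We have $r\to0$ as $n\to\infty$. Otherwise, infinitely many iterates would map a fixed disk about $z$ off $h_1(Y)$, although that disk contains points whose orbits tend to $\infty$.

The set $\Phi(B(z,r))$ lies between the $\gamma_2$-images of $\Phi(B(y,\delta/8))$ and $\Phi(B(y,\delta))$. By the compactness of $X$ and the distortion theorem for $\gamma_2$, the ratio in Theorem~\ref{thm_KK} is bounded at the radius $r$, independently of $z$ and $n$. Outside $J$ the ratio tends to $1$. Hence $\Phi$ is quasiconformal.

Since $J$ is nowhere dense, each $B(y,\delta/8)$ contains a disk of definite radius that misses $J$. Applying $\gamma_1$, we see that a definite proportion of $B(z,r)$ misses $J$. By the Lebesgue density theorem, $|J|=0$. So $\Phi$ is conformal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_mating} and~\ref{thm_bijection}]
For geometrically finite parameters, write $a\sim c$ if $F_a$ is a conformal mating of $f_c$ and $\rho$. By Propositions~\ref{prop_forward} and~\ref{prop_backward}, every $c\in\cL$ is related to some $a$, and every $a$ is related to some $c\in\cL$. For $a=-1/12$, this is the last sentence of Proposition~\ref{prop_forward}.

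We show that the partners are unique. If $a\sim c$, extend $\mathfrak h$ to the basin of infinity by $\psi_a^{-1}\circ(\varphi_c\circ H)^{-1}$. By \eqref{eq_mating}, this gives a homeomorphism $h_{a,c}$ of $\Ch$. It conjugates $f_c$ to $F_a$ outside $Y$.

Suppose that $a\sim c$ and $a'\sim c$. Apply Lemma~\ref{lem_rigid} to $h_{a,c}$ and $h_{a',c}$. The map $\Phi$ is conformal on $\Int K_a$, and equals $\psi_{a'}^{-1}\circ\psi_a$ on $T_a^\infty$. So it is a M\"obius conjugacy from $F_a$ to $F_{a'}$. It fixes the critical point $0$, the critical value $\infty$ and the cusp $1/4$. Hence it is the identity, and $a=a'$.

Suppose that $a\sim c$ and $a\sim c'$. The map $h_{a,c'}^{-1}\circ h_{a,c}$ is conformal on $\Int\cK_c$, equals $\varphi_{c'}\circ\varphi_c^{-1}$ outside $\cK_c$, and conjugates $f_c$ to $f_{c'}$. Apply Lemma~\ref{lem_rigid} to the identity and this map. We get a M\"obius conjugacy that fixes $0$ and is tangent to the identity at $\infty$. Hence $c=c'$.

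Thus $\sim$ is the graph of a bijection $\chi$. Let $c=\chi(a)$. The map $\mathfrak h$ is a conformal conjugacy from $\Int\cK_c$ onto $\Int K_a$. The map $\cE$ sends the pre-periodic angles of $\rho$ onto $\Q/\Z$. By \eqref{eq_mating}, the rays of $F_a$ at angles $\theta$ and $\theta'$ land together if and only if the rays of $f_c$ at angles $\cE(\theta)$ and $\cE(\theta')$ do. So $\cE$ carries one lamination to the other.
\end{proof}

\appendix

\section{Solving the Beltrami equation}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop_integration}]
We use the spherical metric. Let $\mu_n$ equal $\mu$ where $Q_\mu\le n$, and $0$ elsewhere. Let $h_n$ be the quasiconformal map with coefficient $\mu_n$ that fixes $0$, $1$ and $\infty$.

\emph{The maps $h_n^{-1}$ are equicontinuous.} A change of variables gives
\[
\int\|Dh_n^{-1}\|^2=\int Q_{\mu_n}\le\int Q_\mu .
\]
Fix a point $z$, and let $L(r)$ be the length of $h_n^{-1}(\partial B(z,r))$. By the Cauchy--Schwarz inequality, $\int_0^1 L(r)^2\,dr/r$ is bounded independently of $z$ and $n$. So for small $\delta$ there is $r\in(\delta,\sqrt\delta)$ with $L(r)^2\lesssim1/\log(1/\delta)$. The set $h_n^{-1}(B(z,r))$ contains at most one of the three fixed points. It is therefore the small side of this short curve, and its diameter is $O(L(r))$.

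\emph{The maps $h_n$ are equicontinuous.} Fix $p$ and $\varepsilon>0$. Choose a bump $u$ at $p$ with $E_\mu(u)<\varepsilon$, supported in a small disk $U'$ about $p$ and equal to $1$ on a smaller closed disk $U$ about $p$. The ordinary Dirichlet energy of $u\circ h_n^{-1}$ is
\[
E_{\mu_n}(u)\le E_\mu(u)+\int_{\{Q_\mu>n\}}|\nabla u|^2,
\]
which is less than $\varepsilon$ for large $n$. So the annulus $h_n(U'\setminus U)$ has modulus at least $1/\varepsilon$. It separates $h_n(U)$ from two of the three fixed points. Hence $\diam h_n(U)$ is bounded by a quantity that tends to $0$ with $\varepsilon$. The finitely many remaining $h_n$ are continuous at $p$.

By the Arzel\`a--Ascoli theorem, along a subsequence $h_n\to h$ and $h_n^{-1}\to h^{-1}$ uniformly, where $h$ is a homeomorphism. On an open set where $Q_\mu$ is bounded, we have $\mu_n=\mu$ for large $n$. There the maps $h_n$ differ from one another by post-composition with conformal maps, and (1) follows. If $g$ is anti-holomorphic and preserves $\mu$ on $V$, then it preserves $|\mu|$, and hence each $\mu_n$. So $h_n\circ g\circ h_n^{-1}$ is anti-holomorphic on $h_n(V)$, and (2) follows by passing to the limit.
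\end{proof}

\end{document}
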